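# Cartel Pricing Under AI Monoculture with In-Context Learning

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suppose competing sellers price with one pretrained model that reads past market prices in its prompt and is fine-tuned on profit under a Kullback–Leibler (KL) penalty. We show that this combination selects the cartel outcome. In any symmetric market with finitely many prices and any number of sellers, long-run profit falls short of the cartel level by at most a multiple of the base model's prediction loss on a cartel price history. For a Bayesian in-context learner, the total shortfall is bounded independently of the length of the selling season. This holds for every informative output fidelity, positive prior, positive penalty, initialization, and batch size. Recommendations are sampled independently, and each is credited only with its own seller's profit. The result covers simultaneous pricing when the prompt shows one sampled price per round, and staggered pricing when it shows all prices. In the latter case, separately trained copies converge almost surely to one collusive policy. The fidelity threshold and bistability that Cao and Hu (2026) found without context therefore disappear. In two-price markets, different providers that tune only their propensities also collude. A myopic objective or a short context restores competition, and the critical context length is inversely proportional to the penalty.

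## 1. Introduction

Antitrust agencies have begun to treat common pricing software as a possible means of coordination. The concern is greater for large language models (LLMs), because a few base models serve many sellers. A regulator needs to know whether ordinary training of such a model raises prices, and which features of its deployment determine the answer.

Cao and Hu (2026) give a first answer for two sellers and two prices. Their shared model has a *propensity* for the high price and an *output fidelity* that measures how closely posted prices follow that propensity. Below a critical fidelity, retraining always ends in competition. Above it, the outcome depends on the initial propensity. They conclude that recommendation noise, lower adherence, and provider diversity protect competition. They leave open what happens with many sellers and with prompts that contain price history.

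Such prompts are already in use. The pricing system of Wang et al. (2025), for example, retrieves comparable listings before it recommends a price. We show that history in the prompt can reverse the conclusion, through two forces.

The first is *anchoring*. A model that has read many similar prices becomes confident about the next one. The KL penalty used in fine-tuning makes it costly to depart from a confident prediction, so any price can become a convention.

The second is a *common stake* in the choice of convention. If the model reads prices without regard to who posted them, all sellers face the same continuation profit. Their interests conflict over the current round and coincide over the rest of the season. We prove that self-interested training then does essentially as well as the most profitable convention the base model can learn.

**Model.** Any number of symmetric sellers compete over a season of $T$ rounds under arbitrary demand. Each receives an independent recommendation from a model prompted with a public feed of past prices. Posted prices follow recommendations with noise. Between seasons, the model is updated by KL-regularized policy optimization, which may change its response to every prompt.

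**Results.** Proposition 1, our main result, bounds the shortfall from cartel profit without assuming that training converges. For a Bayesian base model, the shortfall per round is $O(1/T)$. Proposition 2 specializes to the market of Cao and Hu. At every fidelity in $(1/2,1)$, training converges and the expected number of low-price recommendations stays bounded as the season grows. Without the penalty, backward induction in that market gives the low price in every round.

We then examine remedies. Propositions 3 and 4 show that collusion can survive both separate training and different providers. Proposition 5 shows that limiting the context or the training horizon does restore competition.

## 2. Literature Review

Three lines of research bear on our results.

**Algorithmic monoculture and correlated learning.** Kleinberg and Raghavan (2021) show that a common algorithm can lower welfare. In pricing, Hansen et al. (2021), Banchio and Mantegazza (2022), Light and Wang (2026), and Cao and Hu (2026) obtain high prices from correlated actions, which lead a learner to attribute its rivals' moves to its own. That bias is absent here. Our estimates are unbiased for the effect of a unilateral change in price.

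**Selection of collusive outcomes.** Calvano et al. (2020) observe collusion among simulated Q-learners. Liu et al. (2026) prove that Q-learners with memory cooperate with positive limiting frequency in a class of prisoner's dilemmas. The closest selection theorem is that of Wang and Wu (2026), whose firms test their beliefs and explore less when their value is high. With enough patience, recall, and monitoring accuracy, the stochastically stable Cournot outcomes approach monopoly. We study the regularized policy update used for language models. Our result allows any informative monitoring noise, and it applies even when the unregularized game has no collusive equilibrium.

The idea that small perturbations can produce cooperation goes back to Kreps et al. (1982) and Aumann and Sorin (1989). Lagunoff and Matsui (1997) use asynchronous moves to select efficient outcomes in pure coordination games. Jun and Vives (2004) show that adjustment costs can soften price competition, and Gossner (2011) bounds reputation payoffs by prediction error. Our proof also uses the performance-difference argument of Kakade and Langford (2002). It follows Roughgarden (2015) in extending an equilibrium inequality to no-regret learning.

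**LLM agents in strategic settings.** Fish et al. (2024) document supracompetitive pricing by prompted LLMs. Weis et al. (2026) find that in-context learners can be shaped by their co-players and that mutual shaping leads to cooperation. This is the closest antecedent of our mechanism. Tran and Yu (2026) report that small LLMs trained in self-play instead learn rules that ignore rivals, and that they learn only what they readily try. Our finite-batch guarantees are asymptotic and do not exclude such a phase.

We take the Bayesian description of in-context learning from Xie et al. (2022). To our knowledge, no earlier work proves that KL-regularized training selects cartel profits in general symmetric markets.

## 3. Model

**The pricing game.** There are $N\ge2$ sellers and a finite price set $\mathcal A$. A season has $T$ rounds. In each round, sellers simultaneously post prices $s_1,\dots,s_N$, and seller $i$ earns $u(s_i,s_{-i})$. We assume only that $u$ is symmetric in the rivals' prices. Let $\Delta=\max u-\min u$.

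Our running example is the *two-price market*, with $\mathcal A=\{H,L\}$, $r\in(1,2)$, and
$$u=2-(2-r)\mathbf 1\{s_i=H\}+r\cdot(\text{fraction of rivals posting }H).$$
For $N=2$, this is the game of Cao and Hu.

**Shared AI model.** After each round, the price of one uniformly chosen seller is appended, without a name, to a public *feed*. Write $h_t$ for the feed before round $t$. Propositions 2–4 also treat feeds that record every price.

Under a policy $x$, each seller independently draws a recommendation $a\sim x(\cdot\mid h_t)$ and posts a price $s\sim K(\cdot\mid a)$. The *fidelity matrix* $K$ describes injected noise and imperfect adherence. It has positive entries and distinct rows.

The *base model* is any policy $\theta$ with positive probabilities. It is *Bayesian* if, for some positive prior $\theta_0$,
$$\theta(a\mid h)\propto\theta_0(a)\prod_{s\text{ in }h}K(s\mid a).$$
Such a model infers from the feed which recommendation the market is following.

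Let $v(a,x)$ be a seller's expected one-round profit when it is recommended $a$ and its rivals draw from the distribution $x$. Put $v(x,x)=\sum_a x(a)v(a,x)$. Let $a^*$ be the most profitable recommendation to give all sellers at once, and call the resulting profit $v^*$ the *cartel profit*. The bounds below also hold for any other target price.

In the two-price market, a recommendation is followed with probability $\rho\in(1/2,1)$. Define
$$g=(2-r)(2\rho-1),\qquad G=2(r-1)(2\rho-1),\qquad \ell=\log\frac{\rho}{1-\rho}.$$
Identify $x$ with $x(H)$. Then $a^*=H$, $v(L,x)-v(H,x)=g$, and $v(x,x)=v^*-G(1-x)$. The Bayesian base model has log-odds $z(h)=z_0+\ell k(h)$, where $k(h)$ is the number of $H$ entries minus the number of $L$ entries. We write $\sigma(z)=1/(1+e^{-z})$.

**Preference update mechanism.** Let $V^x(h)$ be a seller's expected remaining profit at feed $h$, and write $V^x=V^x(\varnothing)$. Let $Q^x(h,a)$ be the same expectation given that this seller's current recommendation is $a$.

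Fix a penalty $\beta>0$. Starting from arbitrary scores $q_0$, the provider sets
$$x_n(a\mid h)\propto\theta(a\mid h)e^{q_n(h,a)/\beta},\qquad q_{n+1}=(1-\gamma_n)q_n+\gamma_n\widehat Q_n, \tag{1}$$
where $\widehat Q_n$ estimates $Q^{x_n}$. The step sizes satisfy $\gamma_n\in(0,1]$, $\sum\gamma_n^2<\infty$, and $1/\gamma_{n+1}\le 1/\gamma_n+1$. These conditions imply $\sum\gamma_n=\infty$. They hold for $\gamma_n=(n+1)^{-\alpha}$ with $\alpha\in(1/2,1]$.

**Estimating $Q$ from sellers' feedback.** Let $P_n(h)$ be the probability that feed $h$ occurs under $x_n$, and let $p_n(s\mid h)=\sum_a x_n(a\mid h)K(s\mid a)$. If a seller posts $s$ at $h$ and earns $U$ from that round onward, record
$$\frac{K(s\mid a)\,U}{P_n(h)\,p_n(s\mid h)}.$$
Record zero if $h$ does not occur. Then $\widehat Q_n(h,a)$ is the average record over the sellers and a batch of $b\ge1$ seasons.

**Lemma 1 (Unbiased Estimation).** *The estimates $\widehat Q_n$ are bounded uniformly in $n$, and their conditional mean given the past is $Q^{x_n}$.*

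Any other estimator with these two properties may be used.

**Connection to policy optimization.** At each feed, (1) is a mirror-ascent step on $\langle x,Q\rangle-\beta\,\mathrm{KL}(x\|\theta)$. This is a tabular form of KL-regularized fine-tuning, with the penalty applied at each prompt as in Shao et al. (2024). Sokota et al. (2023) study updates of this kind in games.

We call $x$ a *rest point* if $x(a\mid h)\propto\theta(a\mid h)e^{Q^x(h,a)/\beta}$ at every feed. Rest points are quantal response equilibria (McKelvey and Palfrey 1998) with base measure $\theta$.

To measure the sellers' conflict within a round, fix $B\ge0$ such that, for every distribution $x$,
$$v(x,x)-v(a^*,x)+\frac{v^*-v(x,x)}{N}\le B\,\bigl(1-x(a^*)\bigr). \tag{2}$$
The choice $B=2\Delta$ always works, because $v(x,x)-v(a^*,x)\le\Delta(1-x(a^*))$ and $v^*-v(x,x)\le\Delta(1-x(a^*)^N)$. In the two-price market we take $B=g+G/N$, which gives equality.

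**Definition 1 (Learning Cost).** Let $\mathbb E_*$ denote expectation over the *cartel feed*, whose entries are independent draws from $K(\cdot\mid a^*)$. The base model's learning cost is
$$\mathcal L_T=\mathbb E_*\sum_{t=1}^T\psi_B(h_t),\qquad \psi_B(h)=\log\left(1+e^{B/\beta}\,\frac{1-\theta(a^*\mid h)}{\theta(a^*\mid h)}\right).$$

This cost can be computed from the base model before any training. A round contributes little once the model's log-odds for $a^*$ are well above $B/\beta$.

## 4. Analysis

We begin with an inequality that holds for every policy. Define the *regret* at $h$ as the gain in the regularized objective from switching to $a^*$:
$$R^x(h)=\bigl[Q^x(h,a^*)+\beta\log\theta(a^*\mid h)\bigr]-\bigl[V^x(h)-\beta\,\mathrm{KL}\bigl(x(\cdot\mid h)\,\|\,\theta(\cdot\mid h)\bigr)\bigr].$$

**Lemma 2 (Profit Guarantee).** *Every policy satisfies*
$$V^x\ \ge\ Tv^*-N\beta\mathcal L_T-N\,\mathbb E_*\sum_{t=1}^T R^x(h_t).$$
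*At a rest point, $R^x(h)\le0$ for all $h$.*

A policy can thus fall far short of cartel profit in only two ways. Either the base model is slow to learn the cartel price from a cartel feed, or the policy is poorly optimized on such feeds. The lemma does not depend on how the policy is parameterized. The next lemma bounds the first source of shortfall.

**Lemma 3 (Cost of In-Context Learning).**

*(i) For every base model, $\mathcal L_T\le e^{B/\beta}\,\mathbb E_*\sum_{t\le T}\log(1/\theta(a^*\mid h_t))$.*

*(ii) For a Bayesian base model and every $T$,*
$$\mathcal L_T\le 2m+\frac{2m+m^2}{J},$$
*where*
$$m=\log\Biggl(1+e^{B/(2\beta)}\sum_{a\ne a^*}\sqrt{\frac{\theta_0(a)}{\theta_0(a^*)}}\Biggr),\qquad e^{-J}=\max_{a\ne a^*}\sum_s\sqrt{K(s\mid a)K(s\mid a^*)}<1.$$

### 4.1. Shared Fine-Tuning

**Proposition 1 (Fine-Tuning Selects Cartel Profits).** *Fix any symmetric market, fidelity matrix, base model, and $\beta>0$.*

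*(i) (Rest points.) Every rest point satisfies $V^x\ge Tv^*-N\beta\mathcal L_T$.*

*(ii) (Finite batches.) For every initialization and every $b\ge1$, almost surely*
$$\liminf_{n\to\infty}\frac1n\sum_{j<n}V^{x_j}\ \ge\ Tv^*-N\beta\mathcal L_T.$$

*(iii) (Large batches.) If $\widehat Q_n=Q^{x_n}$, $q_0=0$, and $\gamma_n=1/(n+1)$, then for every $n\ge1$,*
$$\frac1n\sum_{j<n}V^{x_j}\ \ge\ Tv^*-N\beta\mathcal L_T-\frac{NT^3\Delta^2(1+\log n)}{2\beta n}.$$

*The shortfall $N\beta\mathcal L_T$ is $o(T)$ whenever the prediction loss in Lemma 3(i) is $o(T)$. It is bounded in $T$ whenever the base model is Bayesian.*

The base model need not favor high prices or know anything about profit. A Bayesian model learns a competitive convention just as readily, and training is what chooses between them. Noise, a competitive prior, and additional sellers change only the constant in the bound.

The proposition also restricts prices. Suppose that recommending $a^*$ to everyone yields at least $\eta>0$ more average profit than any other profile of recommendations. At a rest point, the expected number of rounds with any other profile is then at most $N\beta\mathcal L_T/\eta$.

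In the two-price market, the training iterates themselves converge. For a duopoly, the feed can also record both prices.

**Proposition 2 (No Fidelity Threshold).** *Consider the two-price market with a Bayesian base model. Fix any $\rho\in(1/2,1)$, $z_0$, $\beta>0$, batch size, and initialization.*

*(i) There is a unique rest point, and $x_n$ converges to it almost surely. At that point, each seller expects at most $N\beta\mathcal L_T/G$ low recommendations per season.*

*(ii) Suppose $N=2$ and the feed records the unordered pair of prices in every round. Then $x_n$ converges almost surely to a rest point. At every rest point, the expected number of low recommendations is bounded by a constant independent of $T$.*

**Example 1 (Collusion Below the Critical Fidelity).** Let $N=2$, $r=1.5$, and $\rho=0.75$. This fidelity is below Cao and Hu's threshold of about $0.789$, so their context-free dynamics end in competition from every interior initial propensity. Take $\beta=0.05$, one fifth of the undercutting gain $g=0.25$, and an even prior.

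If the base model ignores the feed, the trained model recommends $H$ with probability $\sigma(-5)\approx0.7\%$. If it is Bayesian, then $B=0.5$, $m\approx5.007$, and $J\approx0.1438$. Each seller then expects at most 51 low recommendations, however long the season. Over 1,000 rounds, the expected share of high recommendations is at least $94.9\%$. Lowering the prior on $H$ to $10^{-6}$ raises the bound only to 236. ∎

In part (i), the rest point satisfies
$$\log\frac{x(h)}{1-x(h)}=z(h)+\frac1\beta\left[\frac{2\rho-1}{N}\bigl(V^x(hH)-V^x(hL)\bigr)-g\right]. \tag{3}$$
Wherever the trained model favors $H$ more than the base model does, undercutting therefore costs the seller more later than it gains now. Once the base model is confident, the penalty can sustain the high price without this deterrence.

**Remark 1.** Proposition 1(i) extends to two common variants. If future KL penalties are deducted from the return, as in Ouyang et al. (2022), it holds with $B$ replaced by $NB/(N-1)$. With an infinite season and discount factor $\delta<1$, every rest point satisfies $V^x\ge v^*/(1-\delta)-N\beta\mathcal L_\infty$. With a Bayesian base model, all rest points therefore earn nearly the cartel profit or more when sellers are patient.

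### 4.2. Separate Fine-Tuning

One remedy is to forbid the pooling of competitors' training data. We study it under *staggered pricing*. In each round, a uniformly random order is drawn and announced. Sellers query their models in that order, and every posted price enters the feed at once. Profits are realized after all $N$ prices are posted.

Each seller has its own scores, which may depend on the full history of orders and prices. The common base model reads only the unnamed feed. After each season, a seller applies (1) at the histories where it moved, indexing the step size by the number of earlier visits. Its estimate is $K(s\mid a)U/p(s)$, where $p(s)$ is its own probability of posting the observed price $s$ there. No seller uses a rival's profits or parameters.

**Proposition 3 (Collusion Without Data Pooling).** *Under staggered pricing, fix any symmetric market, fidelity matrix, base model, $\beta>0$, and initial scores. Almost surely, all sellers' policies converge to the same policy. This limit depends only on the feed and is independent of the initial scores. Under it, each seller's expected profit is at least*
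$$Tv^*-\beta\mathcal L_{NT},$$
*where the learning cost is computed with $B=2\Delta$.*

A second remedy is to use different base models. Here we restrict training to one propensity per provider, as Cao and Hu do, and we drop symmetry.

There are two prices, simultaneous moves, and a feed that records every price. Seller $i$ has an arbitrary profit function and a fidelity $\rho_i\in(1/2,1)$. We assume only that $v_i^H>v_i^L$, where $v_i^a$ is its expected profit when all sellers are recommended $a$. Its model recommends $H$ with probability $\sigma(z_i+\ell_i k(h))$, where $\ell_i>0$.

Each provider tunes $z_i\in[-Z,Z]$ by projected stochastic gradient ascent on its own seller's expected season profit $\Pi_i(z)$. It uses the step sizes $\gamma_n$, bounded unbiased gradient estimates, and no penalty.

**Proposition 4 (Collusion Across Providers).** *For every $\varepsilon>0$ and every sufficiently large $Z$, there is $T_0$ such that the following hold for $T\ge T_0$.*

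*(i) $\partial\Pi_i/\partial z_i>0$ throughout $[-Z,Z]^N$, for every $i$.*

*(ii) From every initialization, all propensities converge to $Z$ almost surely.*

*(iii) At that limit, $\Pi_i\ge T(v_i^H-\varepsilon)$ for every $i$.*

### 4.3. Restoring Competition

Return to the two-price market of Section 3. Suppose the base model reads only the last $w$ entries of the feed, so that $k(h)$ counts only those entries. The rest point is again unique, is given by (3), and is the almost sure limit of training.

**Proposition 5 (Training Horizon and Context Length).**

*(i) (No context.) If $w=0$, the trained model recommends $H$ with probability $\sigma(z_0-g/\beta)$.*

*(ii) (Myopic training.) If $w=\infty$ but each recommendation is credited only with current-round profit, the unconditional probability of recommending $H$ is again $\sigma(z_0-g/\beta)$ in every round.*

*(iii) (Critical context length.) Let $\beta\to0$ and $\beta\ell w\to\lambda\in(0,\infty)$. If $\lambda<g$, the expected share of high recommendations tends to zero, uniformly in $T$. If $\lambda>(g+G/N)/(2\rho-1)$ and $T/w\to\infty$, it tends to one.*

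The transition occurs at a context length of order $1/\beta$. A finite window is enough for collusion, and a longer window offsets any fixed loss of fidelity. We do not determine the outcome between the two constants in part (iii).

## 5. Conclusion

A base model that learns market conventions in context, fine-tuned on season profit under a KL penalty, attains nearly cartel profit in long seasons. For such a model, low output fidelity and a large number of sellers do not protect competition. More informative quantities for an audit are the horizon of the training objective and the base model's confidence after it reads a run of high prices.

Several questions remain open. The general results assume symmetric sellers and a base model that does not distinguish their identities. Proposition 4 relaxes symmetry only for one-parameter training with two prices. For unrestricted training with simultaneous moves and a complete feed, we cover only the two-price duopoly. Finally, the number of exact updates in Proposition 1(iii) is polynomial, but our estimator may need exponentially many seasons to evaluate rare feeds. How quickly a neural policy generalizes to those feeds will determine how soon the outcome appears in practice.

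## Online Appendix: Proofs

At a fixed feed, write $x^*=x(a^*\mid h)$, $\theta^*=\theta(a^*\mid h)$, and $\mathrm{KL}=\mathrm{KL}(x(\cdot\mid h)\|\theta(\cdot\mid h))$. Let $e^*$ be the unit vector at $a^*$. Remaining profit is zero after the last round.

If $\xi_n$ are bounded martingale differences, then almost surely $\sum\gamma_n\xi_n$ converges and $n^{-1}\sum_{j<n}\xi_j\to0$. We also use the following standard fact, applied path by path.

**Lemma A.1.** *Let a bounded real sequence satisfy $d_{n+1}=d_n+\gamma_n(f(d_n)+\epsilon_n+\xi_n)$. Suppose that $f$ is continuous with finitely many zeros, $\epsilon_n\to0$, and $\sum\gamma_n\xi_n$ converges. Then $d_n$ converges to a zero of $f$.*

*Proof.* The increments tend to zero. Suppose $d_n$ does not converge. Then it crosses some nondegenerate closed interval without zeros of $f$ infinitely often in both directions. For large $n$, the drift $f(d_n)+\epsilon_n$ has a fixed sign on that interval, and the tail sums of $\gamma_n\xi_n$ are arbitrarily small. A late crossing against the drift is therefore impossible. Hence $d_n$ converges, and $\sum\gamma_n=\infty$ forces $f$ to vanish at the limit. ∎

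**Proof of Lemma 1.** The probability that $h$ occurs and the seller posts $s$ is $P_n(h)p_n(s\mid h)$. Given $h$ and $s$, the return is independent of the recommendation. Each record therefore has mean
$$\sum_sK(s\mid a)\,\mathbb E[U\mid h,s]=Q^{x_n}(h,a).$$
Returns are bounded, and the denominator is at least $(\min K)^T$. ∎

**Proof of Lemma 2.**

*Step 1: An inequality at one feed.* Put $D=\langle x-e^*,Q\rangle$. Since $V=\langle x,Q\rangle$,
$$D=\beta\,\mathrm{KL}+\beta\log\theta^*-R. \tag{A.1}$$
Gibbs' inequality states that $\langle x,f\rangle-\beta\,\mathrm{KL}\le\beta\log\sum_a\theta(a)e^{f(a)/\beta}$. Taking $f=B\mathbf 1\{a\ne a^*\}$ gives
$$\beta\,\mathrm{KL}+\beta\log\theta^*-B(1-x^*)\ge-\beta\psi_B(h). \tag{A.2}$$
Combining the two displays,
$$D-B(1-x^*)\ge-\beta\psi_B(h)-R. \tag{A.3}$$

If $x\propto\theta e^{q/\beta}$, then $q(a)$ equals $\beta\log(x(a)/\theta(a))$ plus a constant. Thus
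$$\langle x-e^*,q\rangle=\beta\,\mathrm{KL}+\beta\log\theta^*-\beta\log x^*. \tag{A.4}$$
At a rest point we may take $q=Q$, so $R=\beta\log x^*\le0$. This step is valid for any vector $Q$ and any constant $B$.

*Step 2: The common continuation value.* Let $W(a)=\sum_sK(s\mid a)V(hs)$. A seller's own price enters the feed with probability $1/N$, so
$$Q(h,a)=v(a,x)+\tfrac1N W(a)+\bigl(1-\tfrac1N\bigr)\langle x,W\rangle,\qquad V(h)=v(x,x)+\langle x,W\rangle.$$
The first identity gives $\langle x-e^*,W\rangle=N[D-v(x,x)+v(a^*,x)]$. Substitute this into the second, then apply (2) and (A.3):
$$V(h)-v^*-W(a^*)\ \ge\ N\bigl[D-B(1-x^*)\bigr]\ \ge\ -N\beta\psi_B(h)-NR(h). \tag{A.5}$$

*Step 3: Telescoping.* Along the cartel feed, $W(a^*)$ at $h_t$ equals $\mathbb E_*[V(h_{t+1})\mid h_t]$. Take expectations in (A.5) and sum over $t$. The left side sums to $V^x-Tv^*$. ∎

**Proof of Lemma 3.** For (i), apply $1+cy\le(1+y)^c$ with $c=e^{B/\beta}\ge1$ and $y=(1-\theta^*)/\theta^*$.

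For (ii), Bayes' rule gives
$$\frac{1-\theta^*}{\theta^*}=\sum_{a\ne a^*}\frac{\theta_0(a)}{\theta_0(a^*)}\prod_{s\text{ in }h}\frac{K(s\mid a)}{K(s\mid a^*)}.$$
On a cartel feed of length $j$, the square root of each product has expectation at most $e^{-Jj}$. Distinct rows give $J>0$ by the Cauchy–Schwarz inequality.

Put $M=e^m-1$. The inequality $\log(1+\sum y_a)\le2\log(1+\sum\sqrt{y_a})$ and Jensen's inequality give $\mathbb E_*\psi_B(h_{j+1})\le2\log(1+Me^{-Jj})$. Therefore
$$\mathcal L_T\le2m+2\int_0^\infty\log(1+Me^{-Jt})\,dt=2m+\frac2J\int_0^m\frac{y}{1-e^{-y}}\,dy.$$
The last integrand is at most $1+y$. ∎

**Proof of Proposition 1.** Part (i) follows from Lemma 2. For the other parts, we bound average regret by the usual potential argument for smooth fictitious play (cf. Fudenberg and Levine 1995).

Fix $h$ and define
$$\Lambda_n=-\beta\log x_n^*=\beta\log\sum_a\theta(a)e^{q_n(a)/\beta}-q_n(a^*)-\beta\log\theta^*\ \ge0.$$
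By Lemma 1, the scores are bounded. Let $C$ bound the range over $a$ of $\widehat Q_n-q_n$. Hoeffding's lemma gives
$$\Lambda_{n+1}\le\Lambda_n+\gamma_n\langle x_n-e^*,\widehat Q_n-q_n\rangle+\frac{\gamma_n^2C^2}{8\beta}.$$
Put $\xi_n=\langle x_n-e^*,\widehat Q_n-Q^{x_n}\rangle$, a bounded martingale difference. By (A.1) and (A.4), the inner product in the display equals $-R^{x_n}(h)-\Lambda_n+\xi_n$. Hence
$$R^{x_n}(h)\le\Bigl(\frac1{\gamma_n}-1\Bigr)\Lambda_n-\frac{\Lambda_{n+1}}{\gamma_n}+\frac{\gamma_nC^2}{8\beta}+\xi_n.$$
When we sum over $n$, each $\Lambda_j$ with $j\ge1$ has a nonpositive coefficient, because $1/\gamma_j-1\le1/\gamma_{j-1}$. Thus
$$\sum_{j<n}R^{x_j}(h)\le\Bigl(\frac1{\gamma_0}-1\Bigr)\Lambda_0+\frac{C^2}{8\beta}\sum_{j<n}\gamma_j+\sum_{j<n}\xi_j. \tag{A.6}$$
The right side is $o(n)$ almost surely. There are finitely many feeds, and the measure behind $\mathbb E_*$ does not depend on the policy. Averaging Lemma 2 over $j<n$ proves (ii).

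In (iii), the first and last terms of (A.6) vanish. Both $Q^{x_n}$ and $q_n$ have range at most $T\Delta$, so we may take $C=2T\Delta$. The right side is then at most $T^2\Delta^2(1+\log n)/(2\beta)$, and Lemma 2 gives the claim. The final assertions follow from Lemma 3. ∎

**Proof of Proposition 2.**

*Part (i).* The difference
$$Q^x(h,H)-Q^x(h,L)=-g+\frac{2\rho-1}{N}\bigl(V^x(hH)-V^x(hL)\bigr)$$
depends continuously on the policy at longer feeds, and on nothing else. Backward induction therefore determines a unique rest point, given by (3).

Suppose the policy converges at all longer feeds. Then this difference converges to some $d_\infty$. Apply Lemma A.1 to $d_n=q_n(h,H)-q_n(h,L)$ with $f(d)=d_\infty-d$. This proves convergence by backward induction, for any base model.

Finally, $Tv^*-V^x$ equals $G$ times a seller's expected number of low recommendations. Proposition 1(i) gives the bound.

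*Part (ii), Step 1: Convergence.* Lemma 1 still holds, with denominators at least $(\min K)^{2T}$. At a feed $h$, each seller posts $H$ with probability $p=1-\rho+(2\rho-1)x$.

Let $W(p',p)$ be the expected continuation value when the two sellers post $H$ with probabilities $p'$ and $p$. It is affine in $p'$, and its slope $S$ is affine in $p$. We have
$$Q(h,H)-Q(h,L)=-g+(2\rho-1)S.$$
Once the policies at longer feeds converge, $d_n$ satisfies Lemma A.1 with a function of the form $f(d)=c_0+c_1\sigma(z(h)+d/\beta)-d$. The derivative of $f$ has at most two zeros, so $f$ has at most three. Backward induction gives convergence to a rest point.

*Step 2: A comparison feed.* Fix a rest point, and set
$$\tilde p=p+\rho(1-x)=1-(1-\rho)x,\qquad \kappa=\frac{\rho}{2\rho-1},\qquad B'=g+\frac G\kappa.$$
Then $\tilde p\in[0,1]$. Here $D=(1-x)(g-(2\rho-1)S)$ and $V(h)=v^*-G(1-x)+W(p,p)$. By (A.3),
$$V(h)-v^*-W(\tilde p,p)=-(1-x)(G+\rho S)=\kappa\bigl[D-B'(1-x)\bigr]\ge-\kappa\beta\psi_{B'}(h).$$
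Let $\widetilde{\mathbb E}$ refer to the feed generated by the probabilities $(\tilde p,p)$ at each history. Telescoping gives
$$Tv^*-V^x\le\kappa\beta\sum_t\widetilde{\mathbb E}\,\psi_{B'}(h_t).$$

*Step 3: Positive drift.* Along this feed, the increments of $k$ lie in $[-2,2]$. Their conditional mean is
$$2(\tilde p+p-1)=2\bigl[(1-\rho)(1-x)+(2\rho-1)x\bigr]\ge\mu:=2\min\{1-\rho,\,2\rho-1\}>0.$$
Let $\zeta=\min\{\ell,\mu/4\}$. Hoeffding's lemma gives $\widetilde{\mathbb E}e^{-\zeta k(h_t)}\le e^{-\zeta\mu(t-1)/2}$. With $\nu=\zeta/\ell\le1$, the inequality $\log(1+y)\le y^\nu/\nu$ yields
$$\widetilde{\mathbb E}\,\psi_{B'}(h_t)\le\nu^{-1}e^{\nu(B'/\beta-z_0)}e^{-\zeta\mu(t-1)/2}.$$
These terms have a finite sum that does not depend on $T$ or on the rest point. Dividing by $G$ bounds the number of low recommendations. ∎

**Proof of Remark 1.** In the first variant, $V$ is the penalized value, and the formula for $V(h)$ gains the term $-\beta\,\mathrm{KL}$. At a rest point, $D\ge\beta\,\mathrm{KL}+\beta\log\theta^*$. With $B'=NB/(N-1)$, Step 2 of Lemma 2 gives
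$$V(h)-v^*-W(a^*)\ge(N-1)\bigl[\beta\,\mathrm{KL}+\beta\log\theta^*-B'(1-x^*)\bigr]+\beta\log\theta^*.$$
By (A.2) and $-\log\theta^*\le\psi_{B'}$, the right side is at least $-N\beta\psi_{B'}$. Telescope, and note that profit is at least the penalized value.

In the second variant, (A.5) holds with $\delta W$ in place of $W$. Weight round $t$ by $\delta^{t-1}$ and sum, using the boundedness of $V$. ∎

**Proof of Proposition 3.** Let $u_{t,j}$ be the profit of the seller in position $j$ of round $t$, and let $\bar u_t$ be the average over positions. Both are functions of the feed.

*Step 1: Convergence.* In each season, every history has probability bounded away from zero. Every history is therefore visited infinitely often, almost surely. At each visit, the mover's estimate is bounded and conditionally unbiased for its action value. That value depends continuously on the policies at later histories only.

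Suppose those policies converge to a common, deterministic policy that depends only on the feed. Under this policy, future orders are uniform and independent of the feed. The action value of the mover in position $j$ of round $t$ thus converges to
$$Q(h,a)=\mathbb E\Bigl[u_{t,j}+\sum_{t'>t}\bar u_{t'}\ \Big|\ h,a\Bigr].$$
This depends only on the feed $h$ and the recommendation $a$. By Lemma A.1, applied along the visits, the mover's scores converge to $Q(h,\cdot)$. Its policy converges to $x\propto\theta e^{Q/\beta}$. Backward induction from the last move proves the convergence claims.

*Step 2: Profit.* Under the limit policy, put
$$M(h)=\mathbb E\Bigl[\sum_t\bar u_t\ \Big|\ h\Bigr],\qquad M(h,a)=\sum_sK(s\mid a)M(hs).$$
Up to a term that does not depend on $a$, the difference $Q(h,a)-M(h,a)$ equals $\mathbb E[u_{t,j}-\bar u_t\mid h,a]$, which lies in $[-\Delta,\Delta]$. By (A.3),
$$M(h)-M(h,a^*)=\langle x-e^*,M(h,\cdot)\rangle\ge D-2\Delta(1-x^*)\ge-\beta\psi_{2\Delta}(h).$$
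Telescope over the $NT$ entries of the cartel feed. Its terminal value of $M$ has mean $Tv^*$, so $M(\varnothing)\ge Tv^*-\beta\mathcal L_{NT}$. Each seller's expected profit is $M(\varnothing)$. ∎

**Proof of Proposition 4.** Extend $k_t=k(h_t)$ to an infinite Markov chain on $\mathbb Z$. Its steps have size at most $N$. Put $x_i(k)=\sigma(z_i+\ell_ik)$ and $G_i=v_i^H-v_i^L$. Seller $i$ posts $H$ with probability $p_i(k)=1-\rho_i+(2\rho_i-1)x_i(k)$, which is strictly increasing in $k$.

Positive constants $c,C$ and the $O(\cdot)$ terms below may depend on $Z$. They do not depend on $T$, the starting state, or $z\in[-Z,Z]^N$.

*Step 1: Transience.* Fix $\bar p\in(1/2,\min_i\rho_i)$ and put $\zeta=\log(\bar p/(1-\bar p))$. Choose $k_0\ge1$ such that all $p_i(k)\ge\bar p$ for $k\ge k_0$, and all $p_i(k)\le1-\bar p$ for $k\le-k_0$.

While all $p_i\ge\bar p$, the process $e^{-\zeta k_t}$ is a supermartingale. From $k\ge k'\ge k_0$, the probability of ever falling below $k'$ is therefore at most $e^{-\zeta(k-k')}$. The symmetric statement holds below $-k_0$.

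From any $k\ge0$, all sellers post $H$ for $\lceil k_0+1/\zeta\rceil$ rounds with probability at least $c$. The chain then never returns to $k$ with probability at least $1-1/e$. The case $k<0$ is symmetric. Each state thus has at most $C$ expected visits. It follows that $k_t\to\pm\infty$ and
$$\mathbb E\sum_tf(k_t)\le C\sum_{k\in\mathbb Z}f(k)\qquad\text{for all }f\ge0. \tag{A.7}$$

*Step 2: Values.* Let $P(k)$ be the probability that the chain started at $k$ tends to $+\infty$. Both $P(k)$ and every $x_j(k)$ are within $Ce^{-c|k|}$ of $\mathbf 1\{k>0\}$. Seller $i$'s expected one-round profit at $k$ is therefore $v_i^L+G_iP(k)+O(e^{-c|k|})$.

Since $P(k_t)$ is a martingale, (A.7) shows that its expected profit over $\tau$ rounds from $k$ is
$$\tau\bigl(v_i^L+G_iP(k)\bigr)+O(1). \tag{A.8}$$

*Step 3: Monotonicity.* Couple two copies of the chain by using the same uniform random variable for each seller's price. This preserves their order, so $P$ is nondecreasing.

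Now start the copies at $k+2$ and $k$, with $|k|\le N$. Because each $p_j$ is strictly increasing, for any fixed number of rounds there is probability at least $c$ that all sellers post $H$ in the upper copy and $L$ in the lower copy. Choose this number so that each copy then escapes in its own direction with probability at least $2/3$. Both do so with probability at least $1/3$. Hence $P(k+2)-P(k)\ge c$ for $|k|\le N$.

*Step 4: The gradient.* Let $d_t(k)$ be the effect on seller $i$'s expected profit of switching its round-$t$ recommendation from $L$ to $H$ at state $k$. Let $Y$ be the rivals' contribution to the next step. By (A.8),
$$d_t(k)=(T-t)\,G_i(2\rho_i-1)\,\mathbb E\bigl[P(k+Y+1)-P(k+Y-1)\bigr]+O(1).$$
Step 3 gives $d_t(k)\ge-C$ always and $d_1(0)\ge cT-C$. Differentiating round by round,
$$\frac{\partial\Pi_i}{\partial z_i}=\sum_{t=1}^T\mathbb E\bigl[x_i(k_t)(1-x_i(k_t))\,d_t(k_t)\bigr]\ge cT-C.$$
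The inequality uses (A.7) and $\sum_kx_i(k)(1-x_i(k))\le C$. This proves (i) for large $T$.

*Step 5: Convergence.* Let $\xi_n$ be the error in provider $i$'s gradient estimate, and let $y_n=Z-z_{i,n}$. By Step 4, $y_{n+1}\le\max\{0,\,y_n-\gamma_n(c+\xi_n)\}$. With $S_n=\sum_{j<n}\gamma_j(c+\xi_j)$, induction gives
$$0\le y_n\le\max\Bigl\{y_0-S_n,\ \max_{j\le n}(S_j-S_n)\Bigr\}.$$
Almost surely, $S_n$ is the sum of a convergent sequence and a sequence increasing to infinity. The right side therefore tends to zero, which proves (ii).

*Step 6: The limit.* Let $z=(Z,\dots,Z)$ with $Z$ large. There is a constant $C_0$, independent of $Z$, such that all $p_i(k)\ge\bar p$ for $k\ge-(Z-C_0)/\max_i\ell_i$. The supermartingale of Step 1 then shows that $P(0)\to1$ as $Z\to\infty$. Choose $Z$ so that $G_i(1-P(0))<\varepsilon/2$ for all $i$. Equation (A.8) gives (iii) for large $T$. ∎

**Proof of Proposition 5.**

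*Part (i).* By backward induction, $V^x(h)$ depends only on the round. Equation (3) gives the claim.

*Part (ii).* The trained log-odds are $z_0-g/\beta+\ell k(h)$. These are the Bayesian posterior log-odds under the prior $\sigma(z_0-g/\beta)$. The next feed entry is $H$ with probability $\rho x+(1-\rho)(1-x)$, which is the corresponding predictive probability. Hence $x(h_t)$ is a martingale, and its mean stays at the prior.

*Part (iii), short context.* Let $\epsilon=\exp(z_0+\ell w+1-g/\beta)$. Since $\lambda<g$, this is exponentially small in $1/\beta$, while $w=O(1/\beta)$. For small $\beta$, we therefore have $w\epsilon\le1/2$ and $2wG\epsilon\le\beta$.

We show by backward induction that $x(h)\le\epsilon$ at every feed. By (3), the policy depends only on the round and the last $w$ entries. Suppose the bound holds in all later rounds. Couple the continuations from $hH$ and $hL$ so that each new pair of entries differs with probability at most $\epsilon$. After $w$ consecutive agreements, the continuations can be kept identical.

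Each block of $w$ rounds agrees throughout with conditional probability at least $1/2$. The expected number of rounds before the continuations merge is thus at most $2w$. In each such round, expected profits differ by at most $G\epsilon$. Consequently,
$$|V^x(hH)-V^x(hL)|\le2wG\epsilon\le\beta.$$
Equation (3) now bounds the log-odds at $h$ by $\log\epsilon$, which completes the induction.

*Part (iii), long context.* Recall that $B=g+G/N$. We have
$$\beta\psi_B(h)\le\beta\log2+\bigl(B-\beta z(h)\bigr)^+.$$
The right side is uniformly bounded as $\beta\to0$, because $|z(h)|\le|z_0|+\ell w$. The first $w$ rounds therefore contribute $O(w)$ to $\beta\mathcal L_T$.

For $t>w$ on the cartel feed, $k(h_t)$ is a sum of $w$ independent signs, each with mean $2\rho-1$. Hence $\beta z(h_t)\to\lambda(2\rho-1)>B$ in $L^1$, uniformly in $t>w$. The remaining rounds contribute $o(T)$.

By Proposition 1(i), the expected share of low recommendations is at most $N\beta\mathcal L_T/(GT)$, which tends to zero. ∎
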